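\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\ProofEnd}{\hfill$\square$\medbreak}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The Exact Diameter Growth of Manifolds with\\ Nonnegative Ricci Curvature and Minimal Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

By a theorem of Calabi and Yau, the volume of balls in a complete noncompact manifold with $\Ric\ge0$ grows at least linearly [Yau]. Sormani studied the borderline case through the Busemann function of a ray $\gamma$ and the diameter of its level sets, measured in the ambient manifold:
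$$
b(x)=\lim_{R\to\infty}\big(R-d(x,\gamma(R))\big),\qquad D(r)=\diam\big(b^{-1}(r)\big).
$$
She proved that linear volume growth forces $D(r)=o(r)$ [So2, Thm 1], and she found a four dimensional example in which $D$ grows logarithmically [So1, Example 26]. Zhu later showed that $D$ is bounded if the volumes of unit balls are bounded below [Zhu]. Ye gave a new proof of the sublinear bound and extensions to weaker volume hypotheses [Ye], and the bound is an ingredient in the study of fundamental groups in [NPZ]. As far as we know, the gap between $\log r$ and $o(r)$ has remained open.

In this paper we determine exactly which functions occur as $D$, up to a bounded factor. Call $f:[0,\infty)\to[0,\infty)$ {\em admissible} if it is locally absolutely continuous and $\int_0^\infty (f')^2<\infty$. We write $F\asymp G$ if $F/G$ lies between two positive constants for large $r$.

\begin{theorem}\label{Linear}
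Let $M^n$ be complete and noncompact, with $\Ric\ge0$ and linear volume growth. Then $D(r)\asymp e^{f(\log r)}$ for some admissible $f$. In particular,
$$
\lim_{r\to\infty}\frac{\log D(r)}{\sqrt{\log r}}=0 .
$$
Conversely, for every $n\ge3$ and every admissible $f$, there is a complete metric on $\RR^n$ with $\Ric>0$ and linear volume growth, and a ray, for which $D(r)\asymp e^{f(\log r)}$.
\end{theorem}

Thus $D$ grows more slowly than every positive power of $r$. It can nevertheless outgrow every power of $\log r$, already on $\RR^3$, and the displayed limit can be approached arbitrarily slowly [Remark~\ref{SharpDiam}].

We work in the whole setting of Sormani's almost rigidity theorem [So2, Thm 33], which includes positive, quadratically decaying lower bounds on Ricci curvature.

\begin{definition}\label{Min}{\em
Let $v\in(0,1/2]$. A complete noncompact manifold $M^n$ with $\Ric\ge0$ and a ray $\gamma$ has {\em $v$-minimal volume growth} if, for some $r_0>0$,
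$$
\Ric\ge\frac{(n-1)(\frac14-v^2)}{b^2}\ \text{ on }\{b\ge r_0\},\qquad
\limsup_{R\to\infty}\frac{\Vol\, B_R(\gamma(0))}{R^{(n-1)(\frac12-v)+1}}<\infty .
$$}
\end{definition}

For $v=1/2$ this is the hypothesis of Theorem~\ref{Linear}. For $v<1/2$ the known bound is $D(r)=O(r)$ [So1, Thm 19], and the possibility of improving it is raised at the end of [So2].

\begin{theorem}\label{General}
If $M^n$ has $v$-minimal volume growth, then
$$
D(r)\asymp r^{\frac12-v}\,e^{f(\log r)}
$$
for some admissible $f$. Conversely, for every $n\ge3$, $v\in(0,1/2]$ and admissible $f$, this growth is attained by a metric on $\RR^n$ with $\Ric>0$ and $v$-minimal volume growth.
\end{theorem}

The proof also improves the almost rigidity itself. In [So2], regions $b^{-1}([r,r+L])$ of fixed length are shown to be close to warped products with error $o(D(r))$. When $v=1/2$, regions of length comparable to $r$ are treated with error $o(r)$. We obtain the smaller error on the longer regions.

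\begin{theorem}\label{Rigid}
Let $M^n$ have $v$-minimal volume growth, and fix $L>1$ and $\vare>0$. For all large $r$ there are a compact length space $X_r$ and a map
$$
(b,\pi):\ b^{-1}([r,Lr])\longrightarrow [r,Lr]\times_{(t/r)^{1/2-v}}X_r
$$
which distorts the distance of $M$ by at most $\vare D(r)$. Moreover, $\pi$ maps each level set of $b$ onto an $\vare D(r)$-dense subset of $X_r$.
\end{theorem}

Here $L$ cannot be replaced by a function $L(r)\to\infty$ independent of $M$ [Remark~\ref{SharpL}].

In Section 1 we construct an almost conformal vector field whose errors on dyadic shells are square summable. We use the replacement technique of Cheeger and Colding [ChCo1], at the scale $r$ rather than the scale $D(r)$. Related Hessian estimates were obtained by Yan and Zhu for noncollapsed Ricci flat ends which carry a harmonic function asymptotic to $b$ [YaZh].

In Section 2 we use this field to show that the number of point configurations of a given shape is almost the same on different level sets, and we deduce Theorem~\ref{Rigid}. Controlling distances along a flow through integral Hessian bounds is an idea of Colding and Naber [CoNa1]. Recovering a space from its finite configurations is the idea of Gromov's reconstruction theorem [Gr, Ch.~$3\frac12$].

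In Section 3 we prove the diameter estimate, and in Section 4 we build the examples. Like those of Perelman [Pe], Sormani [So1] and Colding and Naber [CoNa2], they are obtained by slowly deforming a positively curved cross section; see [Zhu] and [Xu] for related three dimensional constructions. Our cross sections must have unbounded diameter, and we need estimates which are uniform as they degenerate.

\section{Minimal Volume Growth and an Almost Conformal Field}

Throughout Sections 1--3, $M^n$ has $v$-minimal volume growth. We set
$$
\alpha=\tfrac12-v,\qquad m=(n-1)\alpha,\qquad \Sigma_t=b^{-1}(t),\qquad M[s,t]=b^{-1}([s,t]).
$$
The curvature hypothesis then reads $\Ric\ge m(1-\alpha)b^{-2}$. All levels are assumed to be large. Positive constants $C,c$ may depend on $M$ and $\gamma$, but not on the level.

\subsection{Background on Volume Growth}

The function $b$ is 1-Lipschitz, and from each point $x$ there is a {\em Busemann ray} $\gamma_x:[b(x),\infty)\to M$ with $b(\gamma_x(t))=t$. Hence $|\nabla b|=1$ almost everywhere, and $d(x,\Sigma_t)=t-b(x)$ when $b(x)\le t$. By [So1, Thm 19], quoted in [So2, Thm 22], the level sets are compact and
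\begin{equation}\label{LinD}
D(t)\le Ct .
\end{equation}
So every $M[s,t]$ is compact. The next lemma is a form of the monotonicity theorem of [So1].

\begin{lemma}\label{Mono}
On $\{b>r_0\}$ the distribution $\mu=\Delta b-m/b$ is a nonnegative measure. The push-forward of $b^{-m}\,d\Vol$ under $b$ has a nondecreasing density with a finite positive limit, and $\int_{\{b\ge 2r_0\}}b^{-m}d\mu<\infty$.
\end{lemma}

\Proof The function $R-d(\cdot,\gamma_x(R))$ is smooth near $x$ and supports $b$ from below at $x$. Compare along $\gamma_x$ with $J(t)=R^{1-2\alpha}t^\alpha-t^{1-\alpha}$, which solves $J''+\alpha(1-\alpha)t^{-2}J=0$ and vanishes at $R$. The Laplacian of the support function at $x$ is at least $(n-1)(J'/J)(b(x))$, and this tends to $m/b(x)$ as $R\to\infty$. Thus $\Delta b\ge m/b$ in the barrier sense, and hence in distributions.

Now $\dv(b^{-m}\nabla b)=b^{-m}\mu$. Testing with functions of $b$ shows that the derivative of $b_*(b^{-m}d\Vol)$ is $b_*(b^{-m}\mu)\ge0$. By (\ref{LinD}), $M[t,2t]\subset B_{Ct}(\gamma(0))$, so the volume hypothesis bounds the density. \ProofEnd

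For a locally bounded function $F$, let $[F](t)$ be the density of $b_*(Fb^{-m}d\Vol)$. Thus $[F](t)=t^{-m}\int_{\Sigma_t}F$, and $c\le[1]\le C$. Statements about such densities hold for almost every $t$.

Lemma~\ref{Mono} gives
\begin{equation}\label{Upper}
\Vol\,B_\rho(x)\le C\rho\, b(x)^m\qquad\text{for }\rho\le b(x)/2 .
\end{equation}
For $0<s\le t/2$ and any $x$, put $\ell=d(x,\gamma(t))+D(t)+s$. Then $\bar B_\ell(x)\supset M[t-s,t]$, so by Bishop--Gromov
\begin{equation}\label{Lower}
\Vol\,B_\rho(x)\ge c\,(\rho/\ell)^n s\,t^m\qquad\text{for }\rho\le\ell .
\end{equation}
We note two special cases. First take $t=b(x)$ and $s=t/2$, and use (\ref{LinD}). Next take $x=\gamma(t)$, $\rho=\ell$ and $s$ a small multiple of $t^\alpha$, and use $\Vol\,B_\ell\le\omega_n\ell^n$. This gives
\begin{equation}\label{Lower2}
\Vol\,B_\rho(x)\ge c\,\rho^n\,b(x)^{m+1-n}\quad(\rho\le b(x)/2),\qquad\qquad D(t)\ge c\,t^\alpha .
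\end{equation}

\subsection{The Vector Field}

On a warped product $db^2+b^{2\alpha}g_0$, the field $b^\alpha\nabla b$ has covariant derivative $\lambda I$, where
$$
\lambda=\alpha b^{\alpha-1}.
$$
On $M$ we need a substitute for this field.

\begin{proposition}\label{Field}
Where $b$ is large there is a $C^1$ vector field $Y$ with the following properties. Put
$$
e=|\nabla Y-\lambda I|+b^{-1}|Y-b^\alpha\nabla b|,\qquad
\xi=b^{-\alpha}\langle Y,\nabla b\rangle,\qquad
\delta_k=\int_{M[2^k,2^{k+1}]}b^{-n\alpha}e .
$$
Then $\sum_k\delta_k^2<\infty$, and $[\,|\xi-1|\,](t)\to0$ as $t\to\infty$.
\end{proposition}

\Proof Fix $r=2^k$. Divide distances and $b$ by $r$, and integrate against $r^{-m-1}$ times the original volume measure. In these units $U=\{1/8<b<8\}$ has measure at most $C$. By (\ref{Lower2}), balls of radius $\rho\le1/16$ centered in $M[1/4,4]$ have measure at least $c\rho^n$. The numbers $\epsilon=\epsilon_k=\mu(U)$ are summable by Lemma~\ref{Mono}.

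Let $u_0=b^{1+\alpha}/(1+\alpha)$, so that $\Delta u_0=n\lambda+b^\alpha\mu$. Solve
$$
\Delta u=n\lambda\ \text{ on }U,\qquad w=u-u_0\in H^1_0(U).
$$
Since $\lambda$ is Lipschitz, $u$ is $C^2$ and locally in $W^{3,2}$. We have $\Delta u\ge0$ and $-\Delta w=b^\alpha\mu\ge0$, so $0\le w\le C$ by the weak maximum principle. Put $p=\langle\nabla w,\nabla b\rangle$.

\smallskip
{\em Energy and flux.} Approximate $w$ in $H^1$ by compactly supported Lipschitz functions with values in $[0,C]$. Use them to test the equations $-\Delta w=b^\alpha\mu$ and $\dv(b^{-m}\nabla b)=b^{-m}\mu$. We find
\begin{equation}\label{Energy}
\int_U|\nabla w|^2\le C\epsilon,\qquad \Big|\int_U b^{-m}p\,\Big|\le C\epsilon .
\end{equation}
Testing $-\Delta w=b^\alpha\mu$ with functions of $b$ shows that the derivative of $t^m[p](t)$ is $-b_*(b^\alpha\mu)$. So $t^m[p]$ has oscillation at most $C\epsilon$. By the second inequality in (\ref{Energy}),
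\begin{equation}\label{Flux}
|\,[p]\,|\le C\epsilon\quad\text{on }(1/8,8).
\end{equation}

{\em The gradient.} The Bochner formula and Kato's inequality give
$$
\Delta|\nabla u|\ge-|\nabla\Delta u|\ge-8n\lambda,
$$
so $|\nabla u|+8u_0$ is subharmonic. Let $x\in M[1/4,4]$, $\rho\le1/16$ and $a=\sup_{B_\rho(x)}(b^\alpha+8u_0)$. The function $G=(|\nabla u|+8u_0-a)_+$ is subharmonic, and $G\le|\nabla w|$ on $B_\rho(x)$. By the mean value inequality [LiSc], $G(x)^2$ is at most $C(n)$ times the average of $G^2$ over $B_\rho(x)$. Hence
$$
|\nabla u|(x)\le b(x)^\alpha+C\rho+C\rho^{-n/2}\epsilon^{1/2}.
$$
Therefore $|\nabla u|\le b^\alpha+\eta_k$ on $M[1/4,4]$, where $\eta_k\to0$. (Compare the sharp gradient bound in [ChNa].) In particular $p\le\eta_k$, so $|p|\le2\eta_k-p$, and (\ref{Flux}) gives
\begin{equation}\label{AbsFlux}
[\,|p|\,]\le C(\eta_k+\epsilon_k)\quad\text{on }[1/4,4].
\end{equation}

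{\em The Hessian.} Let $Q=|\nabla u|^2-b^{2\alpha}=2b^\alpha p+|\nabla w|^2$, which is Lipschitz and bounded by $C$ on $M[1/4,4]$. The terms of the Bochner formula satisfy
\begin{align*}
|\Hess\,u|^2&=|\Hess\,u-\lambda g|^2+n\alpha^2b^{2\alpha-2},\\
\langle\nabla\Delta u,\nabla u\rangle&=-n\alpha(1-\alpha)b^{\alpha-2}(b^\alpha+p),\\
\Ric(\nabla u,\nabla u)&\ge m(1-\alpha)b^{-2}(b^{2\alpha}+2b^\alpha p).
\end{align*}
On the other hand,
$$
\tfrac12\Delta b^{2\alpha}=\alpha\big((n+1)\alpha-1\big)b^{2\alpha-2}+\alpha b^{2\alpha-1}\mu .
$$
The multiples of $b^{2\alpha-2}$ cancel, and we are left with
$$
\tfrac12\Delta Q\ge|\Hess\,u-\lambda g|^2+(n-2)\alpha(1-\alpha)b^{\alpha-2}p-\alpha b^{2\alpha-1}\mu .
$$
Test this with $\phi(b)$, where $\phi\ge0$ is smooth, supported in $(1/4,4)$ and equal to $1$ on $[1/2,2]$. The left side becomes
$$
\tfrac12\int Q\,(\phi''+m\phi'/b)+\tfrac12\int Q\,\phi'\,d\mu .
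$$
Integrals of $p$ times a bounded function of $b$ are $O(\epsilon)$ by (\ref{Flux}). Those of $|\nabla w|^2$ are $O(\epsilon)$ by (\ref{Energy}), and so are all the integrals against $\mu$. Thus $\int_{M[1/2,2]}|\Hess\,u-\lambda g|^2\le C\epsilon$.

\smallskip
{\em Gluing.} Return to the original units and put $u_k=r^{1+\alpha}u$. By Cauchy--Schwarz,
$$
\int_{M[2^{k-1},2^{k+1}]}b^{-n\alpha}\Big(|\Hess\,u_k-\lambda g|+b^{-1}|\nabla u_k-b^\alpha\nabla b|\Big)\le C\sqrt{\epsilon_k}.
$$
Take a smooth partition of unity $\phi_k$, with $\phi_k$ supported in $M[2^{k-1},2^{k+1}]$ and $|\nabla\phi_k|\le C2^{-k}$. Let $Y=\sum\phi_k\nabla u_k$. Since $\sum\nabla\phi_k=0$,
$$
\nabla Y-\lambda I=\sum\phi_k(\Hess\,u_k-\lambda I)+\sum\nabla\phi_k\otimes(\nabla u_k-b^\alpha\nabla b).
$$
Hence $\delta_k\le C(\sqrt{\epsilon_k}+\sqrt{\epsilon_{k+1}})$. The assertion about $\xi$ follows from (\ref{AbsFlux}). \ProofEnd

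\section{Almost Rigidity of Long Regions}

\subsection{Counting Configurations}

Fix $N\ge1$ and $A\ge1$. Fix also a smooth function $\Psi$, with values in $[0,1]$, of the variables $(d_{ij})_{0\le i<j\le N}$, which vanishes when some $d_{ij}\ge A$. Given $s>0$, let $\sigma(t)=st^\alpha$. For a point $x_0$, write $t=b(x_0)$ and $\sigma=\sigma(t)$, and define
$$
\Theta(x_0)=\frac1{(\sigma t^m)^{N}}\int_{M^N}\Psi\Big(\frac{d(x_i,x_j)}{\sigma}\Big)\,dx_1\cdots dx_N,\qquad
\Theta^*(x_0)=\Big(\frac{\Vol\,B_{A\sigma}(x_0)}{\sigma t^m}\Big)^N .
$$
In this subsection constants may also depend on $\Psi$, $N$ and $A$, but not on $s$. By (\ref{Upper}), $\Theta\le\Theta^*\le C$ wherever $\sigma\le t/(20A)$.

\begin{lemma}\label{Transport}
Suppose $r<R$ and $\sigma(r)\le r/(20A)$. Then the oscillation of $[\Theta]$ on $[r,R]$ is at most
$$
o(1)+C\int_{M[r/2,2R]}b^{-n\alpha}e+C\,\frac{\sigma(r)}{r}\,\sup_{[r,R]}\,[\Theta^*],
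$$
where $o(1)\to0$ as $r\to\infty$, uniformly in $s$ and $R$.
\end{lemma}

\Proof On $M^{N+1}$, with $t=b(x_0)$ and $d_{ij}=d(x_i,x_j)$, consider
$$
{\bf Y}=(Y(x_0),\dots,Y(x_N)),\qquad G=s^{-N}t^{-(N+1)n\alpha}\,\Psi(d_{ij}/\sigma(t)).
$$
Since $\sigma t^m=st^{n\alpha}$, the integral of $G$ over $x_1,\dots,x_N$ is $t^{-n\alpha}\Theta(x_0)$. For $\chi\in C_c^\infty((r,R))$, the field $\chi(t)G{\bf Y}$ is Lipschitz with compact support. As ${\bf Y}t=t^\alpha\xi(x_0)$, the divergence theorem gives
$$
\int\chi'(t)\,[\xi\Theta](t)\,dt=-\int_{M^{N+1}}\chi(t)\,\dv(G{\bf Y}).
$$
We have $|[\xi\Theta]-[\Theta]|=o(1)$ by Proposition~\ref{Field}. So it suffices to bound the integral of $|\dv(G{\bf Y})|$ over $\{r\le t\le R\}$.

Let $\Lambda={\bf Y}\log t^\alpha$, so that $|\Lambda-\lambda(x_0)|\le e(x_0)$. Almost everywhere,
$$
\dv(G{\bf Y})=s^{-N}t^{-(N+1)n\alpha}\Big\{\Psi\sum_{i=0}^N\big(\dv\,Y(x_i)-n\Lambda\big)+\sum_{i<j}\partial_{ij}\Psi\,\frac{{\bf Y}d_{ij}-\Lambda d_{ij}}{\sigma}\Big\}.
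$$
By the first variation formula, ${\bf Y}d_{ij}$ is the integral of $\langle\nabla_TY,T\rangle$ along the minimal geodesic $\overline{x_ix_j}$, with unit tangent $T$. The braces vanish unless all $d_{ij}\le A\sigma$. In that case these geodesics lie within $2A\sigma\le t/10$ of $x_0$, and on them $|\lambda-\lambda(x_0)|\le C\sigma t^{\alpha-2}$. So the braces are bounded by
\begin{equation}\label{Braces}
C\Big(\sum_i e(x_i)+\frac1\sigma\sum_{i<j}\int_{\overline{x_ix_j}}e+\sigma t^{\alpha-2}\Big).
\end{equation}
The last term contributes at most $C\int_r^R[\Theta^*]\,\sigma t^{-2}dt\le Cr^{-1}\sigma(r)\sup[\Theta^*]$.

For the other terms we use the segment inequality [ChCo1, Thm 2.11]. For a ball $B$ of radius $\rho$ and $e\ge0$, it states that
$$
\int_{B\times B}\Big(\int_{\overline{xy}}e\Big)\,dx\,dy\le C(n)\,\rho\,\Vol(B)\int_{2B}e .
$$
The function $A\sigma(b)$ is $\frac1{40}$-Lipschitz on $M[r,R]$. By the Vitali argument and Bishop--Gromov, we can cover $M[r,R]$ by balls $B_l$, with centers $z_l\in M[r,R]$ and radii $A\sigma(b(z_l))$, so that the balls $6B_l\subset M[r/2,2R]$ have bounded overlap. If $x_0\in B_l$ and all $d_{ij}\le A\sigma$, then all $x_i$ lie in $3B_l$. Also $\Vol(3B_l)\le Cs\,b(z_l)^{n\alpha}$ by (\ref{Upper}). So the first two terms of (\ref{Braces}) contribute at most $C\int_{6B_l}b^{-n\alpha}e$ over $\{x_0\in B_l\}$. Now sum over $l$. \ProofEnd

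\subsection{Sublinear Diameter Growth}

The next lemma is Sormani's theorem when $\alpha=0$. For $\alpha>0$ we use three facts about a measured Gromov--Hausdorff limit $(W,\nu)$ of $n$-manifolds with $\Ric\ge0$.
\begin{itemize}
\item[(a)] If $W$ contains a line, then $W$ splits isometrically as $\RR\times Z$, and $\nu$ is the product of Lebesgue measure and a measure on $Z$ [ChCo1], [ChCo2, Prop 1.35].
\item[(b)] Almost every point is $k$-regular for some $k$, meaning that all of its tangent cones are $\RR^k$ [ChCo2, Thm 2.1].
\item[(c)] If $W$ has a 1-regular point, it is a line, a half line, an interval or a circle [KiLa, Thm 1.1].
\end{itemize}

\begin{lemma}\label{Sublinear}
$D(t)=o(t)$.
\end{lemma}

\Proof Let $\alpha>0$, and suppose that $D(t_i)\ge ct_i$ with $t_i\to\infty$. In Lemma~\ref{Transport} take $N=1$, $A=2$ and $\Psi=1$ on $[0,1]$. Then $\Theta^*\le2^n\Theta$ by Bishop--Gromov. Fix $\kappa\le1/40$ so small that $2^nC\kappa\le1/2$, where $C$ is the constant in that lemma.

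Given $0<\eta<\kappa$, let $\sigma(t)=\eta t_i(t/t_i)^\alpha$ and $r_i=(\eta/\kappa)^{1/(1-\alpha)}t_i$, so that $\sigma(r_i)=\kappa r_i$. By (\ref{Lower2}), $\Theta\ge c\kappa^{n-1}$ on $M[r_i,2r_i]$. Hence $\theta_i=\sup_{[r_i,2t_i]}[\Theta]$ is at least a constant $c_1>0$ independent of $\eta$ and $i$. Since $t_i/r_i$ is fixed and $\delta_k\to0$, the oscillation of $[\Theta]$ on $[r_i,2t_i]$ is at most $o(1)+\theta_i/2$. Thus $[\Theta]\ge c_1/3$ on $[t_i,2t_i]$ for large $i$. It follows that
$$
\int_{M[t_i,2t_i]}\Vol\,B_{4\eta t_i}(x)\,dx\ge c_2\,\eta\,t_i^{2m+2},
$$
with $c_2>0$ independent of $\eta$.

Pass to a subsequence along which $(M,t_i^{-1}d,\gamma(0),t_i^{-m-1}\Vol)$ converges to $(W,d,o,\nu)$ and $b/t_i$ converges to a function $\beta$. By (\ref{LinD}), the sets $M[t_i,2t_i]$ subconverge to a compact set $K$. For all small $\eta$,
$$
\int_K\nu(B_{5\eta}(x))\,d\nu(x)\ge c_2\eta,\qquad\text{and}\qquad \nu(B_{5\eta}(x))\le C\eta\ \text{ on }K,
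$$
the second inequality by (\ref{Upper}). By dominated convergence, $\nu(B_\eta(x))/\eta$ fails to tend to $0$ on a set of positive measure. At a $k$-regular point, (a) applied to the tangent cones gives $\nu(B_{2\eta}(x))/\nu(B_\eta(x))\to2^k$. If $k\ge2$, this forces $\nu(B_\eta(x))=o(\eta)$. So there is a 1-regular point by (b), and the noncompact space $W$ is a line or a half line by (c).

On a line, $\nu$ would be a positive multiple of Lebesgue measure. This is impossible, since the volume hypothesis gives $\nu(B_\rho(o))\le C\rho^{m+1}$ for all $\rho>0$, and $m>0$. So $W$ is a half line. From each of its points issues a limit of Busemann rays, along which $\beta$ increases at unit rate. Hence $\beta$ is injective, and the rescaled sets $\Sigma_{t_i}$ converge to a point. This contradicts $D(t_i)\ge ct_i$. \ProofEnd

\subsection{Comparing Distant Level Sets}

Level sets always carry the distance of $M$. We first record a standard consequence of the splitting theorem; compare [Zhu, Section 2].

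\begin{lemma}\label{Cylinder}
Suppose $t_i\to\infty$, $\sigma_i=o(t_i)$ and $D(t_i)\le C\sigma_i$. Along a subsequence, $(M,\sigma_i^{-1}d,\gamma(t_i))$ converges to $\RR\times Z$, with $Z$ a compact length space, and $(b-t_i)/\sigma_i$ converges to the $\RR$ coordinate. If $\tau_i\to\tau$, then every point of $\{\tau\}\times Z$ is a limit of points of $\Sigma_{t_i+\tau_i\sigma_i}$. In particular $\sigma_i^{-1}\Sigma_{t_i}\to Z$.
\end{lemma}

\Proof The ray $\gamma$ converges to a line $\RR\times\{z_0\}$ in a limit space $\RR\times Z$. The limit $\beta$ of $(b-t_i)/\sigma_i$ is 1-Lipschitz, and $\beta(\tau,z_0)=\tau$. Letting $\tau\to\pm\infty$ in the inequality $|\beta(\tau',z)-\tau|\le d((\tau',z),(\tau,z_0))$ gives $\beta(\tau',z)=\tau'$. Every point at rescaled height near $\tau$ is close to one slightly below the level $t_i+\tau_i\sigma_i$, because the limit is a product. A short piece of a Busemann ray joins the latter point to that level. This proves the claim about $\{\tau\}\times Z$, and $Z$ is bounded because $D(t_i)\le C\sigma_i$. \ProofEnd

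Let $\hat\Sigma_t=t^{-\alpha}\Sigma_t$ and $\hat D(t)=t^{-\alpha}D(t)$.

\begin{proposition}\label{Compare}
Let $r_i\to\infty$, $R_i\ge r_i$ and $s_i=\max\{\hat D(r_i),\hat D(R_i)\}$. Suppose that
$$
s_i=o(r_i^{1-\alpha})\qquad\text{and}\qquad\int_{M[r_i/4,4R_i]}b^{-n\alpha}e\to0 .
$$
Then $d_{GH}(\hat\Sigma_{r_i},\hat\Sigma_{R_i})=o(s_i)$. In particular $\hat D(R_i)/\hat D(r_i)\to1$.
\end{proposition}

\Proof Let $\sigma(t)=s_it^\alpha$. After passing to a subsequence, Lemma~\ref{Cylinder} gives a limit $\RR\times Z$ at $\gamma(r_i)$ with scale $\sigma(r_i)$, and a limit $\RR\times Z'$ at $\gamma(R_i)$ with scale $\sigma(R_i)$. It suffices to show that $Z$ and $Z'$ are isometric.

Take points $z_0,\dots,z_N\in\RR\times Z$, with $z_0$ at height $-1/2$, and take $0<\eta<1$. Let $\Psi=1$ when every $d_{jl}$ is within $\eta$ of $d(z_j,z_l)$, and let $\Psi=0$ when one of them is off by $2\eta$ or more. By Lemma~\ref{Transport}, the oscillation of $[\Theta]$ on $[r_i/2,R_i]$ tends to $0$.

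Choose points of $M$ converging to the $z_j$, and consider the balls of radius $\eta\sigma(r_i)/10$ about them. For large $i$, $\Psi=1$ on every configuration with one point in each ball. By (\ref{Lower}), each ball has volume at least $c\,\sigma(r_i)r_i^m$, with $c$ independent of $i$. The first ball lies in $M[r_i-\sigma(r_i),r_i]$. So the average of $[\Theta]$ over $[r_i-\sigma(r_i),r_i]$ is bounded below by a positive constant.

Consequently, for large $i$, $\Theta$ is positive at some point of $M[R_i-\sigma(R_i),R_i]$. Such a point lies within $2\sigma(R_i)$ of $\gamma(R_i)$. Let $i\to\infty$ and then $\eta\to0$. We obtain an isometric copy of $\{z_0,\dots,z_N\}$ in $\RR\times Z'$, with the copy of $z_0$ in the compact set $[-1,0]\times Z'$. A diagonal argument over a countable dense set now gives an isometric embedding $\RR\times Z\to\RR\times Z'$.

Since $Z'$ is compact, all lines in $\RR\times Z'$ are vertical. So the embedding has the form $(\tau,z)\mapsto(\pm\tau+a(z),j(z))$. The sign does not depend on $z$, since any two vertical lines stay a bounded distance apart. The identity
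$$
\tau^2+d(z,z')^2=(\pm\tau+a(z)-a(z'))^2+d(j(z),j(z'))^2\qquad(\tau\in\RR)
$$
shows that $a$ is constant and that $j$ embeds $Z$ isometrically in $Z'$.

The same argument with the two levels exchanged embeds $Z'$ in $Z$. An isometric embedding of a compact space in itself is onto, so $Z$ and $Z'$ are isometric. \ProofEnd

When $R_i/r_i$ is bounded, the two hypotheses follow from Lemma~\ref{Sublinear} and from $\delta_k\to0$.

\begin{corollary}\label{Slow}
For each $L>1$, as $r\to\infty$, we have $d_{GH}(\hat\Sigma_r,\hat\Sigma_t)=o(\hat D(r))$ and $\hat D(t)/\hat D(r)\to1$, uniformly for $t\in[r/L,Lr]$.
\end{corollary}

\subsection{The Proof of the Almost Rigidity Theorem}

Suppose Theorem~\ref{Rigid} fails along $r_i\to\infty$. Put $D_i=D(r_i)$ and $\sigma_i(t)=D_i(t/r_i)^\alpha$. By Lemmas~\ref{Sublinear} and~\ref{Cylinder}, we may assume that $D_i^{-1}\Sigma_{r_i}$ converges to a compact length space $Z$ of diameter $1$. By Corollary~\ref{Slow}, $\sigma_i(t)^{-1}\Sigma_t\to Z$ uniformly for $t\in[r_i/2,2Lr_i]$. Fix an integer $K>10+2L/\vare$.

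Let $t\in[r_i,Lr_i]$ and $\sigma=\sigma_i(t)$. An {\em $\eta$-chart at $t$} is a map $\pi:M[t-K\sigma,t+K\sigma]\to Z$ under which each level set has $\eta$-dense image, and for which
\begin{equation}\label{Chart}
\Big|\,d(x,y)-\sqrt{(b(x)-b(y))^2+\sigma^2d_Z(\pi x,\pi y)^2}\,\Big|\le\eta\sigma .
\end{equation}
For large $i$, the domain lies within $(K+2)\sigma$ of $\gamma(t)$. Applying Lemma~\ref{Cylinder} along arbitrary sequences of levels, we see that there are $\eta_i\to0$ such that an $\eta_i$-chart exists at every $t\in[r_i,Lr_i]$.

Let $t_0=r_i$ and $t_{j+1}=t_j+\sigma_i(t_j)$, and choose an $\eta_i$-chart $\pi_j$ at each $t_j\le Lr_i$. Let $x$ range over the common domain of $\pi_j$ and $\pi_{j+1}$. The pairs $(\pi_{j+1}x,\pi_jx)$ form a relation on $Z$ with $o(1)$-dense projections. It has distortion $o(1)$ by (\ref{Chart}), since $\sigma_i(t_{j+1})/\sigma_i(t_j)\to1$. Any Hausdorff limit of such relations is the graph of an isometry of $Z$. Hence there are $\eta_i'\to0$ such that, after composing $\pi_{j+1}$ with an isometry, we have $d_Z(\pi_{j+1}x,\pi_jx)\le\eta_i'$ on the common domain.

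We make these adjustments one after another. Each adjusted map is still an $\eta_i$-chart, so the errors do not accumulate. Define $\pi=\pi_j$ where $t_j\le b<t_{j+1}$, and let $X_{r_i}$ be $Z$ scaled by $D_i$. Every level set then has $o(D_i)$-dense image in $X_{r_i}$.

Let $x,y\in M[r_i,Lr_i]$, with $h=b(y)-b(x)\ge0$ and $t_j\le b(x)<t_{j+1}$. Suppose first that $h\le KD_i/2$. Then $y$ lies in the domains of all the charts from $\pi_j$ to its own, so $d_Z(\pi y,\pi_jy)\le K\eta_i'$. Hence (\ref{Chart}) holds for $\pi$, with $\sigma=\sigma_i(t_j)$ and error $o(D_i)$. The same square root is within $o(D_i)$ of the warped product distance between the images, because the warping function changes by a factor $1+o(1)$ over heights $O(D_i)$.

Suppose now that $h>KD_i/2$. Move $x$ up a Busemann ray until the difference in height is $KD_i/2$, and apply the first case. Since $\sigma_i^2\le LD_i^2$ on $[r_i,Lr_i]$, we get
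$$
h\le d(x,y)\le h+(L/K+o(1))D_i .
$$
The warped product distance obeys the same bounds, by moving along a vertical segment. Thus $(b,\pi)$ has distortion less than $\vare D_i$ for large $i$, a contradiction. \ProofEnd

\section{Minimal Volume Growth and Diameter Growth}

We now prove the first halves of Theorems~\ref{Linear} and~\ref{General}. The point is that each doubling or halving of $\hat D$ uses up a definite amount of $\sum\delta_k$.

By Corollary~\ref{Slow} there is $k_0$ such that $\hat D(t)/\hat D(2^k)\in[2/3,3/2]$ whenever $k\ge k_0$ and $2^k\le t\le2^{k+1}$. Given $k_j$, let $k_{j+1}$ be the least $k>k_j$ with $\hat D(2^k)/\hat D(2^{k_j})\notin(1/2,2)$. If there is no such $k$, then $\hat D\asymp1$ and we take $f=0$. Otherwise we obtain an infinite sequence, with
\begin{equation}\label{Block}
\tfrac13\le\hat D(t)/\hat D(2^{k_j})\le3\qquad\text{for }2^{k_j}\le t\le2^{k_{j+1}}.
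\end{equation}

Consider the pairs $r_j=2^{k_j}$, $R_j=2^{k_{j+1}}$. They satisfy the first hypothesis of Proposition~\ref{Compare}, by (\ref{Block}) and Lemma~\ref{Sublinear}. Its conclusion fails along every subsequence. So there is $c>0$ such that, for large $j$,
$$
\sum_{k=k_j-2}^{k_{j+1}+1}\delta_k\ge c .
$$
Put $N_j=k_{j+1}-k_j$. The sum has at most $5N_j$ terms, so by Cauchy--Schwarz
$$
\frac{c^2}{5N_j}\le\sum_{k=k_j-2}^{k_{j+1}+1}\delta_k^2 .
$$
Each $k$ occurs in at most five of these sums. Proposition~\ref{Field} therefore gives $\sum_j1/N_j<\infty$.

Let $f$ be constant up to $k_0\log2$, and then linear between the values $f(k_j\log2)=\log\hat D(2^{k_j})+C$. By (\ref{Lower2}), $\hat D\ge c$, so we can choose $C$ to make $f\ge0$. By (\ref{Block}), $\hat D(r)\asymp e^{f(\log r)}$ and
$$
\int_0^\infty(f')^2\le\frac{(\log3)^2}{\log2}\sum_j\frac1{N_j}<\infty .
$$
Finally, for $T>T_0$ we have $f(T)\le f(T_0)+\sqrt T\,\big(\int_{T_0}^\infty (f')^2\big)^{1/2}$. Hence $f(T)=o(\sqrt T)$. \ProofEnd

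\begin{remark}{\em
Since $D(r)=o(r)$, minimal geodesics between points of $\Sigma_r$ eventually stay in $b^{-1}((r-\delta r,r+\delta r))$, for any fixed $\delta>0$. So the localized diameters of [So2, Section 3] equal $D(r)$ for large $r$, and they obey the same estimates.}
\end{remark}

\section{Examples with Prescribed Diameter Growth}

Fix $n\ge3$ and $\alpha=\frac12-v\in[0,\frac12)$. In this section $k=n-2$, and constants $C$ depend only on $n$ and $\alpha$ unless we say otherwise.

\subsection{Long Thin Spheres}

Write the round metric on $S^{n-1}$ as $d\theta^2+\cos^2\theta\,g_{S^k}$, with $|\theta|\le\pi/2$. For $\tau\ge0$ let
$$
z=(e^\tau-1)\cos^2\theta,\qquad q=(1+z)^{1/4},\qquad
g_\tau=q^{2k}d\theta^2+q^{-2}\cos^2\theta\,g_{S^k}.
$$
Then $g_0$ is round, and the volume form does not depend on $\tau$. The family is smooth at the poles, because
$$
g_\tau=q^{-2}g_0+\frac{q^{2k}-q^{-2}}{\cos^2\theta}\,(d\sin\theta)^2
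$$
and the coefficients are smooth functions of $\tau$ and $\cos^2\theta$. Let $B=\frac12g_\tau^{-1}\partial_\tau g_\tau$, a traceless endomorphism, and let $\mathcal K=q^{-2k}e^\tau/(1+z)$.

\begin{lemma}\label{Spheres}
The diameter of $g_\tau$ lies between $C^{-1}e^{k\tau/4}$ and $Ce^{k\tau/4}$. Moreover, with respect to $g_\tau$,
$$
\Ric\ge\tfrac12\mathcal K\ge\tfrac12e^{-k\tau/2},\qquad |B|+|\partial_\tau B|\le C,\qquad|\dv\,B|^2\le C\mathcal K .
$$
\end{lemma}

\Proof The diameter is the length $\int q^kd\theta$ of a meridian. We have $1+z\le e^\tau$ everywhere, and $1+z\ge e^\tau/2$ for $|\theta|\le\pi/4$. This gives the bounds on the diameter and the lower bound on $\mathcal K$.

Write $g_\tau=ds^2+\phi^2g_{S^k}$, where $ds=q^kd\theta$ and $\phi=q^{-1}\cos\theta$. Then
$$
\phi_s=-P(z)\sin\theta,\qquad P(z)=\frac12(1+z)^{-(k+1)/4}\Big(1+\frac1{1+z}\Big).
$$
Note that $\frac12q^{-k-1}\le P\le q^{-k-1}$, and that $-2P'\ge P/(1+z)$ because $k\ge1$. The planes containing $\partial_s$ therefore have curvature
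$$
-\frac{\phi_{ss}}{\phi}=q^{1-k}\Big(P-2(e^\tau-1)\sin^2\theta\,P'\Big)\ge q^{1-k}P\,\frac{e^\tau}{1+z}\ge\frac12\mathcal K .
$$
The planes tangent to $S^k$ have curvature $(1-\phi_s^2)/\phi^2\ge0$. The Ricci bound follows.

Next, $B=\frac14\zeta\,\mathrm{diag}(k,-1,\dots,-1)$, where $\zeta=e^\tau\cos^2\theta/(1+z)\in[0,1]$ and $\partial_\tau\zeta=\zeta-\zeta^2$. This bounds $B$ and $\partial_\tau B$. Finally,
$$
\dv\,B=\frac k4\Big(\zeta_s+(k+1)\zeta\frac{\phi_s}{\phi}\Big)ds,\qquad
\zeta_s=-\frac{2q^{-k}e^\tau\cos\theta\sin\theta}{(1+z)^2}.
$$
Both terms of $\dv\,B$ are at most $Cq^{-k}e^\tau\cos\theta/(1+z)$ in size, so $|\dv\,B|^2\le C\mathcal K\zeta\le C\mathcal K$. \ProofEnd

\subsection{The Construction}

We now prove the second halves of Theorems~\ref{Linear} and~\ref{General}. Let $f$ be admissible. The metric will be
$$
g=dr^2+\rho(r)^2g_{\tau(r)} .
$$
It depends on two large constants, $C_1$ and $T_0$, chosen in this order. Put $\epsilon^2=\int_{T_0}^\infty(f')^2$ and $r_0=e^{T_0-2}$. Both $\epsilon$ and $1/r_0$ tend to $0$ as $T_0\to\infty$.

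\smallskip
{\em The function $\tau$.} Let $f_1(T)=(f(T)-f(T_0))_+$ for $T\ge T_0$, and $f_1(T)=0$ for $T\le T_0$. Since $f\ge0$, the difference $f_1-f$ is bounded. Let $f_2$ be the convolution of $f_1$ with a fixed mollifier supported in $[-1,1]$, and set $\tau(r)=\frac4kf_2(\log r)$. Then $\tau\ge0$, $\tau=0$ for $r\le2r_0$, and $e^{k\tau(r)/4}\asymp e^{f(\log r)}$. By Cauchy--Schwarz, for $r\ge r_0$,
\begin{equation}\label{Tau}
|r\tau'|+|r^2\tau''|\le C\epsilon,\qquad \tau\le C\epsilon\sqrt{\log r},\qquad\int_{r_0}^\infty r\,(\tau')^2dr\le C\epsilon^2 .
\end{equation}

{\em The function $\rho$.} Let $W=C_1(\tau')^2+r^{-3}$. For $r\ge r_0$ define $\rho=r^\alpha y$, where
$$
y(r)=1-\int_r^\infty t^{-2\alpha}\int_t^\infty s^{2\alpha}W(s)\,ds\,dt .
$$
Both $1-y$ and $ry'$ are positive and at most $(1-2\alpha)^{-1}\int_{r_0}^\infty sW\,ds$. By (\ref{Tau}), this is small when $T_0$ is large. So $1/2\le y\le1$ and $0<r\rho'/\rho<1$, and
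\begin{equation}\label{Rho}
-\frac{\rho''}{\rho}=\frac{\alpha(1-\alpha)}{r^2}+\frac Wy\ge\frac{\alpha(1-\alpha)}{r^2}+W .
\end{equation}
We have $0<\rho'(r_0)<\rho(r_0)/r_0<1$. We can therefore extend $\rho$ smoothly to $[0,r_0]$ so that it is odd at $0$, with $\rho'(0)=1$, $\rho'''(0)<0$ and $\rho''<0$ on $(0,r_0]$. Then $g$ is a complete smooth metric on $\RR^n$. On $\{r\le r_0\}$ it is rotationally symmetric, with positive sectional curvature.

\smallskip
{\em Ricci curvature.} For $r\ge r_0$ the level sets have shape operator $S=(\rho'/\rho)I+\tau'B$. Its trace is constant on each level. Let $E$ be a unit vector tangent to a level. We apply the Riccati, Codazzi and Gauss equations, together with Lemma~\ref{Spheres}, (\ref{Tau}) and (\ref{Rho}):
\begin{align*}
\Ric(\partial_r,\partial_r)&=-(n-1)\frac{\rho''}{\rho}-(\tau')^2|B|^2\ \ge\ \frac{m(1-\alpha)}{r^2}+W-C(\tau')^2,\\
\Ric(\partial_r,E)^2&=(\tau')^2\,(\dv\,B)(E)^2\ \le\ C(\tau')^2\,\frac{\mathcal K}{\rho^2},\\
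\Ric(E,E)&=\Ric_{\rho^2g_\tau}(E,E)-\big\langle(\partial_rS+(\mathrm{tr}\,S)S)E,E\big\rangle\ \ge\ \frac{\mathcal K}{2\rho^2}-\frac C{r^2}.
\end{align*}
In the last line we used $(\rho'/\rho)'\le0$. The constant $C$ does not depend on $C_1$ or $T_0$.

Choose $C_1>5C$. We have $\mathcal K/\rho^2\ge r^{-2\alpha}e^{-k\tau/2}$, and $\tau\le C\sqrt{\log r}$. So for large $T_0$,
$$
\Ric(E,E)-\frac{m(1-\alpha)}{r^2}\ge\frac{\mathcal K}{4\rho^2}\qquad(r\ge r_0).
$$
On the plane spanned by $\partial_r$ and $E$, the form $\Ric-m(1-\alpha)r^{-2}g$ now has positive diagonal entries. Their product exceeds the square of the off-diagonal entry. Hence $\Ric>m(1-\alpha)r^{-2}g$ for $r\ge r_0$, and $\Ric>0$ everywhere.

\smallskip
{\em Volume and diameter.} The ball $\{r\le R\}$ has volume $\Vol(S^{n-1})\int_0^R\rho^{n-1}\asymp R^{m+1}$. By (\ref{Tau}) and Lemma~\ref{Spheres}, the metrics on the levels $r\in[R/2,2R]$ are uniformly equivalent. The level $R$ has intrinsic diameter
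$$
d_R\asymp R^\alpha e^{f(\log R)}=o(\sqrt R).
$$

Let $\gamma$ be a radial ray from the origin. To join $x$ to $\gamma(R)$, go out radially to the level $R/2$, and then move across the sphere at constant speed while rising to the level $R$. This gives
$$
R-r(x)\le d(x,\gamma(R))\le R-r(x)+O(d_R^2/R).
$$
So $b=r$, and $g$ has $v$-minimal volume growth.

A minimal geodesic between points of the level $R$ has length at most $d_R$, so it stays in $\{R/2\le r\le2R\}$. Radial projection onto the level $R$ increases its length by a bounded factor. Hence $D(R)\asymp d_R\asymp R^\alpha e^{f(\log R)}$. \ProofEnd

\begin{remark}\label{SharpDiam}{\em
The function $f(T)=\sqrt T/\log T$, for large $T$, is admissible. So there are metrics on $\RR^3$ with $\Ric>0$, linear volume growth and
$$
D(r)\asymp\exp\big(\sqrt{\log r}/\log\log r\big).
$$
More generally, let $\omega(r)\to0$ be given. Choose $T_{j+1}\ge2T_j$ with $T_j\ge16^j$ and $\omega(e^{T_j})\le4^{-j}$. Let $f'=2^{-j}T_j^{-1/2}$ on $[T_j/2,T_j]$, and $f'=0$ elsewhere. Then $f$ is admissible and $f(T_j)\ge2^{-j-1}\sqrt{T_j}$. The corresponding example has $D(r)>r^\alpha\exp(\omega(r)\sqrt{\log r})$ at $r=e^{T_j}$ for all large $j$.}
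\end{remark}

\begin{remark}\label{SharpL}{\em
The conclusion of Theorem~\ref{Rigid} implies $\hat D(t)\le(1+4\vare)\hat D(r)$ for all $t\in[r,Lr]$. Given $L(r)\to\infty$, choose disjoint intervals $[T_j,T_j+j^4]$ with $\log L(e^{T_j})\ge j^4$. Let $f'=j^{-2}\log (j+1)^{1/2}\cdot j^{-1}$ on the $j$th interval, and $f'=0$ elsewhere. Then $f$ is admissible, and its increase over the $j$th interval tends to infinity. So the corresponding example violates this inequality with $L=L(r)$, for every fixed $\vare$.}
\end{remark}

\begin{remark}{\em
Our theorems, like [So2, Thm 33], omit the endpoint $v=0$. Sections 1--3 apply to it without change, once $J$ in Lemma~\ref{Mono} is replaced by $\sqrt t\,\log(R/t)$. The construction above needs $\alpha<1/2$, however, and we have not determined which growth functions occur when $v=0$.}
\end{remark}

\begin{thebibliography}{ChCo2}

\bibitem[ChCo1]{a} J. Cheeger and T. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996).

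\bibitem[ChCo2]{b} J. Cheeger and T. Colding, On the structure of spaces with Ricci curvature bounded below I, J. Differential Geom. 46 (1997).

\bibitem[ChNa]{c} J. Cheeger and A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, Ann. of Math. 182 (2015).

\bibitem[CoNa1]{d} T. Colding and A. Naber, Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications, Ann. of Math. 176 (2012).

\bibitem[CoNa2]{e} T. Colding and A. Naber, Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications, Geom. Funct. Anal. 23 (2013).

\bibitem[Gr]{f} M. Gromov, Metric Structures for Riemannian and Non-Riemannian Spaces, Birkh\"auser, 1999.

\bibitem[KiLa]{g} Y. Kitabeppu and S. Lakzian, Characterization of low dimensional $RCD^*(K,N)$ spaces, Anal. Geom. Metr. Spaces 4 (2016); arXiv:1505.00420.

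\bibitem[LiSc]{h} P. Li and R. Schoen, $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds, Acta Math. 153 (1984).

\bibitem[NPZ]{i} D. Navarro, J. Pan and X. Zhu, On the topology of manifolds with nonnegative Ricci curvature and linear volume growth, arXiv:2410.15488.

\bibitem[Pe]{j} G. Perelman, A complete Riemannian manifold of positive Ricci curvature with Euclidean volume growth and nonunique asymptotic cone, in Comparison Geometry, MSRI Publ. 30 (1997).

\bibitem[So1]{k} C. Sormani, Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth, J. Differential Geom. 48 (1998).

\bibitem[So2]{l} C. Sormani, The almost rigidity of manifolds with lower bounds on Ricci curvature and minimal volume growth, Comm. Anal. Geom. 8 (2000); arXiv:math/9903171.

\bibitem[Xu]{m} G. Xu, Integral of scalar curvature under volume collapse, arXiv:2609.10160.

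\bibitem[YaZh]{n} Z. Yan and X. Zhu, Uniqueness of the asymptotic limits for Ricci-flat manifolds with linear volume growth II, arXiv:2601.01623.

\bibitem[Yau]{o} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, Indiana Univ. Math. J. 25 (1976).

\bibitem[Ye]{p} Z. Ye, Volume growth and asymptotic cones of manifolds with nonnegative Ricci curvature, arXiv:2510.06765.

\bibitem[Zhu]{q} X. Zhu, On the geometry at infinity of manifolds with linear volume growth and nonnegative Ricci curvature, arXiv:2310.00640.

\end{thebibliography}
\end{document}
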